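# Local boundedness for nonlocal systems from a single test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behn, Diening, Nowak and Scharle proved that weak solutions of nonlocal systems with Orlicz growth are locally bounded. We give a short, self-contained proof in which the equation is tested once, at a level chosen by minimizing a function of one real variable. The proof uses no Sobolev or Poincaré inequality, no iteration and no conjugate N-function. It covers all indices $1\le p\le q<\infty$, with a constant depending only on $n,s,q$. The same level and test function also give the theorem for local systems.

## 1. Introduction

Let $s\in(0,1)$. Let $\phi$ be an N-function with right derivative $\phi'$ and Simonenko indices

$$1\le p=\inf_{\tau>0}\frac{\tau\phi'(\tau)}{\phi(\tau)}\le \sup_{\tau>0}\frac{\tau\phi'(\tau)}{\phi(\tau)}=q<\infty .$$

For a vector or matrix $\xi$ put $A(\xi)=\phi'(|\xi|)\,\xi/|\xi|$, with $A(0)=0$. The space $W^{s,\phi}(U)$ consists of the measurable maps $u:U\to\mathbb R^N$ with

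$$\int_U\phi(|u|)\,dx+\iint_{U\times U}\phi\Big(\frac{|u(x)-u(y)|}{|x-y|^s}\Big)\frac{dx\,dy}{|x-y|^n}<\infty .$$

A measurable map $u:\mathbb R^n\to\mathbb R^N$ is a *weak solution in $U$* if

$$\iint_{\mathbb R^n\times\mathbb R^n}A\Big(\frac{u(x)-u(y)}{|x-y|^s}\Big)\cdot\frac{\psi(x)-\psi(y)}{|x-y|^s}\,\frac{dx\,dy}{|x-y|^n}=0\tag{1}$$

for all $\psi\in W^{s,\phi}(\mathbb R^n)$ with compact support in $U$. For a ball $B=B_r(x_0)$ set

$$\operatorname{Tail}(u,B)=r^s(\phi')^{-1}\bigg(r^s\int_{B^c}\phi'\Big(\frac{|u(y)|}{|y-x_0|^s}\Big)\frac{dy}{|y-x_0|^{n+s}}\bigg),$$

where $(\phi')^{-1}(\sigma)=\inf\{\tau\ge0:\phi'(\tau)\ge\sigma\}$, as in [CKW]. Suprema over balls are essential suprema.

**Theorem 1.** *Let $u$ be a weak solution in $2B$, with $u\in W^{s,\phi}(2B)$ and $\operatorname{Tail}(u,B)<\infty$. Then, with $c=c(n,s,q)$,*

$$\sup_B\phi(r^{-s}|u|)\le\max\bigg\{\frac{c}{|2B|}\int_{2B}\phi(r^{-s}|u|)\,dx,\ \ \phi\big(r^{-s}\operatorname{Tail}(u,B)\big)\bigg\}.\tag{2}$$

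Every $u\in W^{s,\phi}(\mathbb R^n)$ has finite tail, because $\phi'(\tau)\le\phi'(1)+q\phi(\tau)$. Thus Theorem 1 contains the main theorem of Behn, Diening, Nowak and Scharle [BDNS, Theorem 1.2], including its version under local hypotheses [BDNS, Remark 1.3]. We also prove their theorem for local systems [BDNS, Theorem 1.1].

**Theorem 2.** *Let $u\in W^{1,\phi}(2B,\mathbb R^N)$ satisfy $\int A(\nabla u):\nabla\psi\,dx=0$ for all $\psi\in W^{1,\phi}(2B,\mathbb R^N)$ with compact support. Then*

$$\sup_B\phi(r^{-1}|u|)\le\frac{c(n,q)}{|2B|}\int_{2B}\phi(r^{-1}|u|)\,dx .$$

### Previous proofs

For scalar nonlocal equations, local boundedness was obtained by De Giorgi's iteration [DG]. See [CCV] for quadratic growth, [DKP, Co] for $p$-growth, and [CKW, BKO] for Orlicz growth.

For nonlocal systems with Orlicz growth, the only proof I know is that of [BDNS]; all comparisons here refer to its arXiv version. It has four stages:

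1. inequalities for vectorial truncation and shortening operators;
2. a two-level Caccioppoli inequality for the shortened solution;
3. a fractional Orlicz–Sobolev–Poincaré inequality, deduced from the fractional Sobolev and Poincaré inequalities;
4. an iteration over balls and levels.

The theorem there is stated for $p\ge1$, while the proof in its Section 5 is written under the assumption $p>1$.

### What is new

The contribution of this note is the proof. We combine level and cutoff in the single function $w=\min\{|u|,2-|x|\}$ and test with $(w-t)_+^m u$. We choose $t$ so that $E=\{w>t\}$ is small, while a fixed fraction of its mass lies at a higher level. The interaction of $E$ with nearby points outside $E$ is then too large for the rest of (1) to cancel.

Stage 1 reduces to the one-line observation (10) below. Stages 2 and 3 are replaced by three pointwise bounds on the integrand of (1). Stage 4 is replaced by the choice of $t$. No result from the literature is used. The lower index $p$ plays no role, and the tail appears in (2) with constant one.

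### Credit for the ingredients

The sets $\{w>t\}$ are De Giorgi's level sets. Test functions that are scalar multiples of $u$ are used in [BDNS]. The positive interaction between a superlevel set and its complement is the "good term" exploited for Hölder estimates in [CCV, Co]. Bounding such an interaction from below by a volume comparison underlies the proof of the fractional Sobolev inequality in [SV]. Our choice of $t$ does the job of Stampacchia's lemma [St], in the spirit of point-selection arguments in geometric analysis.

Iteration has been avoided in other settings. Tilli [Ti] did so for scalar second-order equations. Arora and Jarohs [AJ] use level-set interactions to prove global boundedness for scalar semilinear nonlocal equations with bounded exterior data.

## 2. Proof of Theorem 1

We write $B_R=B_R(0)$, and $C$ denotes positive constants depending only on $n,s,q$. The function $\phi$ is convex with $\phi(0)=0$, and $\phi(\tau)/\tau^q$ is nonincreasing. Hence, for $\tau,\sigma\ge0$ and $\kappa\ge1$,

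$$\phi(\tau)\le\tau\phi'(\tau)\le q\phi(\tau),\qquad \kappa\phi(\tau)\le\phi(\kappa\tau)\le\kappa^q\phi(\tau),\qquad \phi'(\kappa\tau)\le q\kappa^{q-1}\phi'(\tau),\tag{3}$$

$$\phi'(\tau)(\tau-\sigma)\ge\phi(\tau)-\phi(\sigma),\qquad\text{and so}\qquad \phi'(\tau)\sigma\le q\phi(\tau)+\phi(\sigma).\tag{4}$$

### Step 0. Scaling

It suffices to find $\varepsilon=\varepsilon(n,s,q)>0$ such that the conditions

$$B=B_1,\qquad\phi(1)=1,\qquad\int_{B_2}\phi(|u|)\,dx\le\varepsilon,\qquad\int_{B_1^c}\phi'\Big(\frac{|u(y)|}{|y|^s}\Big)\frac{dy}{|y|^{n+s}}\le q\tag{5}$$

imply $|u|\le1$ a.e. in $B_1$.

Indeed, put $c=|B_2|/\varepsilon$ and choose $\lambda$ so that $\phi(\lambda)$ is the right side of (2). If $\lambda=0$, then $u=0$ in $2B$. Otherwise $\tilde u(x)=u(x_0+rx)/(\lambda r^s)$ is a weak solution in $B_2$ for the N-function $\tilde\phi(\tau)=\phi(\lambda\tau)/\phi(\lambda)$, which has the same indices. This pair satisfies (5). For the last condition, note that $\lambda\ge r^{-s}\operatorname{Tail}(u,B)$, so the rescaled tail integral is at most $\lambda\phi'(\lambda)/\phi(\lambda)\le q$. The conclusion $|\tilde u|\le1$ in $B_1$ is exactly (2).

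From now on assume (5).

### Step 1. Choice of the level

Put $m=n+q$, $\gamma=n(m+1)/s$, and

$$w(x)=\min\{|u(x)|,\,2-|x|\},\qquad M(t)=\int_{\{w>t\}}\phi(|u|)\,dx .$$

Since $\{w>t\}=B_{2-t}\cap\{|u|>t\}$, we must show that $M(1)=0$. Suppose that $M(1)>0$.

The function $M$ is nonincreasing and right-continuous, hence lower semicontinuous. Also $M(t)/(1-t)^\gamma\to\infty$ as $t\uparrow1$. We can therefore **fix $t\in[\frac12,1)$ minimizing $M(t)/(1-t)^\gamma$ on this interval**. Let $\delta=(1-t)/2$. Comparison with the levels $\frac12$ and $t+\delta$ gives

$$0<M(t)\le\varepsilon(4\delta)^\gamma,\qquad M(t+\delta)\ge2^{-\gamma}M(t).\tag{6}$$

Let $E=\{w>t\}$ and define $\rho>0$ by $|B_\rho|=2|E|$. Thus $E$ fills at most half of any ball of radius $\rho$. On $E$ we have $\phi(|u|)\ge\phi(\frac12)\ge2^{-q}$, so $|E|\le2^qM(t)$. By (6),

$$\rho^s\le C\varepsilon^{s/n}\delta^{m+1}.\tag{7}$$

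In particular $\rho\le\rho^s\le\delta$ if $\varepsilon$ is small in terms of $n,s,q$.

### Step 2. Testing the equation

Let $\zeta=(w-t)_+$. Then $0\le\zeta\le2$ and $E=\{\zeta>0\}\subset B_{3/2}$. We test (1) with

$$\psi=\zeta^m u .$$

The routine check that this is allowed is at the end of the section. For $x\ne y$ write

$$a=u(x),\qquad b=u(y),\qquad h=|x-y|,\qquad D=\frac{|a-b|}{h^s},\qquad e=\frac{a-b}{|a-b|},$$

with $e=0$ if $a=b$. Equation (1) says that $\iint I\,d\nu=0$, where $d\nu=h^{-n}\,dx\,dy$ and

$$I(x,y)=h^{-s}\phi'(D)\;e\cdot\big(\zeta(x)^m a-\zeta(y)^m b\big).\tag{8}$$

The function $I$ is symmetric, and it vanishes if neither point lies in $E$. Therefore

$$0=\iint_{E\times E}I\,d\nu+2\iint_{E\times B_{2-t}^c}I\,d\nu+2\iint_{E\times(B_{2-t}\setminus E)}I\,d\nu .\tag{9}$$

We bound the three integrals from below. The only fact about vectors that we need is

$$|a|\ge|b|\quad\Longrightarrow\quad e\cdot a\ge\tfrac12|a-b|,\tag{10}$$

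which follows from $2(a-b)\cdot a=|a-b|^2+|a|^2-|b|^2$.

**(a) Both points in $E$.** By symmetry assume $|a|\ge|b|$, and put $z=\zeta(y)>0$. The definition of $w$ gives $\zeta(x)\ge z-h$, so $\zeta(x)^m-z^m\ge-mz^{m-1}h$ by convexity. The bracket in (8) equals $z^m(a-b)+(\zeta(x)^m-z^m)a$, and $0\le e\cdot a\le|a|$ by (10). Using (4), and then (3) with $h\le4$ and $z^{m-q}\le2^n$, we get

$$I\ge z^m\phi'(D)\Big(D-\frac{mh^{1-s}|a|}{z}\Big)\ge-z^m\phi\Big(\frac{mh^{1-s}|a|}{z}\Big)\ge-Ch^{1-s}\phi(|a|).$$

Since $\int_{B_4}|\xi|^{1-s-n}\,d\xi<\infty$, it follows that

$$\iint_{E\times E}I\,d\nu\ge-CM(t).\tag{11}$$

**(b) $x\in E$ and $|y|\ge2-t$.** Here $\zeta(y)=0$. Put $z=\zeta(x)$. From $|x|\le2-t-z$ we get $|x|/|y|\le1-z/2$, so $h\ge z|y|/2$. By (10), $I\ge0$ unless $|b|>|a|$, in which case $D\le2|b|/h^s$. In either case, by (3),

$$\frac{I}{h^n}\ge-\frac{z^m|a|}{h^{n+s}}\,\phi'\Big(\frac{2|b|}{h^s}\Big)\ge-C\,\frac{z^{m-n-sq}\,|a|}{|y|^{n+s}}\,\phi'\Big(\frac{|b|}{|y|^s}\Big).$$

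Now $z^{m-n-sq}\le2^q$, and $|a|\le C\phi(|a|)$ because $|a|\ge\frac12$. The tail bound in (5) gives

$$\iint_{E\times B_{2-t}^c}I\,d\nu\ge-CM(t).\tag{12}$$

**(c) $x\in E$ and $y\in B_{2-t}\setminus E$.** Here $\zeta(y)=0$ and $|b|\le t<|a|$. By (10) and (3),

$$I\ge\tfrac12\zeta(x)^m\phi(D)\ge0 .$$

We keep only the pairs with $w(x)>t+\delta$ and $y\in B_\rho(x)\setminus E$. They belong to the present region because $\rho\le\delta$. For these pairs $\zeta(x)\ge\delta$ and

$$|a-b|\ge|a|-t\ge\frac{\delta}{t+\delta}|a|\ge\delta|a| .$$

Since $\delta\rho^{-s}\ge1$, (3) and (7) yield

$$I\ge\tfrac12\delta^m\phi(\delta\rho^{-s}|a|)\ge\tfrac12\delta^{m+1}\rho^{-s}\phi(|a|)\ge C^{-1}\varepsilon^{-s/n}\phi(|a|).$$

By the choice of $\rho$, we have $\int_{B_\rho(x)\setminus E}h^{-n}\,dy\ge|B_1|/2$. Integrating in $x$ and using (6), we obtain

$$\iint_{E\times(B_{2-t}\setminus E)}I\,d\nu\ge C^{-1}\varepsilon^{-s/n}M(t+\delta)\ge C^{-1}2^{-\gamma}\varepsilon^{-s/n}M(t).\tag{13}$$

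**Conclusion.** Insert (11), (12) and (13) into (9) and divide by $M(t)>0$. This gives $\varepsilon^{-s/n}\le C$, which is false for small $\varepsilon=\varepsilon(n,s,q)$. Hence $M(1)=0$.

### Admissibility of the test function

The map $\psi$ vanishes outside $B_{3/2}$ and satisfies $|\psi|\le C|u|$. Put $D_\psi=|\psi(x)-\psi(y)|/h^s$. We check that $\phi(D_\psi)$ and $I$ are $\nu$-integrable, which justifies both the use of $\psi$ and the splitting (9).

First let $x,y\in B_2$, say with $|a|\ge|b|$. We always have $|w(x)-w(y)|\le h+|a-b|$, and $|w(x)-w(y)|\le h$ if $|b|\ge2$. Hence

$$|\psi(x)-\psi(y)|\le C|a-b|+C|b|\,|w(x)-w(y)|\le C\big(|a-b|+h|b|\big).$$

By (3) and (4), both $\phi(D_\psi)$ and $|I|\le\phi'(D)D_\psi$ are at most $C\phi(D)+Ch^{1-s}\phi(|b|)$. This is $\nu$-integrable on $B_2\times B_2$.

Next let $x\in B_{3/2}$ and $y\notin B_2$. Then $h\ge|y|/4$, and (3) gives

$$\frac{\phi(D_\psi)+|I|}{h^n}\le\frac{C}{|y|^{n+s}}\bigg(\phi(|a|)+|a|\,\phi'\Big(\frac{|b|}{|y|^s}\Big)\bigg),$$

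which is integrable by (5). Up to symmetry, both functions vanish for all other pairs. This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

Carry out Steps 0 and 1 with $s=1$ and without the tail. Let $\zeta$ and $\psi=\zeta^m u$ be as before, and put $v=|u|$. The product and chain rules below are applied along almost every line parallel to a coordinate axis.

At almost every point of $E$, either $\nabla\zeta=\nabla v$ and $v\le2$, or $|\nabla\zeta|=1$. In both cases

$$v|\nabla\zeta|\le2|\nabla u|+v,\qquad\nabla v\cdot\nabla\zeta\ge-|\nabla u| .\tag{14}$$

The first inequality shows that $\psi\in W^{1,\phi}$. The second gives, on $E$,

$$\nabla u:\nabla\psi=\zeta^m|\nabla u|^2+m\zeta^{m-1}v\,\nabla v\cdot\nabla\zeta\ge\zeta^m|\nabla u|\Big(|\nabla u|-\frac{mv}{\zeta}\Big).$$

Testing with $\psi$ and using (4) and (3), we find

$$\int_E\zeta^m\phi(|\nabla u|)\,dx\le\int_E\zeta^m\phi(mv/\zeta)\,dx\le CM(t).$$

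Let $g=\zeta^{m+1}\phi(v)$, extended by zero outside $B_2$. By (3), (14) and (4),

$$|\nabla g|\le C\zeta^m\phi'(v)\big(|\nabla u|+v\big)\le C\zeta^m\big(\phi(|\nabla u|)+\phi(v)\big).$$

Hence $g\in W^{1,1}(\mathbb R^n)$ and $\int|\nabla g|\,dx\le CM(t)$. Since $g$ vanishes on at least half of every ball of radius $\rho$,

$$\delta^{m+1}M(t+\delta)\le\int g\,dx\le\frac{2}{|B_\rho|}\int_{B_\rho}\int|g(x)-g(x+\xi)|\,dx\,d\xi\le2\rho\int|\nabla g|\,dx\le C\rho M(t).$$

By (6) and (7) this implies $1\le C\varepsilon^{1/n}$, which is false for small $\varepsilon=\varepsilon(n,q)$. ∎

## 4. Two extensions

**Measurable coefficients.** The bounds in (a), (b) and (c) are pointwise. Theorem 1 therefore remains true if the integrand of (1) is multiplied by a symmetric measurable function $k(x,y)\in[\Lambda^{-1},\Lambda]$. The constant $c$ then depends also on $\Lambda$.

**A small factor in front of the tail.** For every $\theta\in(0,1]$, with $c=c(n,s,q)$,

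$$\sup_B\phi(r^{-s}|u|)\le\max\bigg\{\frac{c\,\theta^{-\frac{(q-1)n}{sp}}}{|2B|}\int_{2B}\phi(r^{-s}|u|)\,dx,\ \ \phi\big(\theta r^{-s}\operatorname{Tail}(u,B)\big)\bigg\}.$$

To see this, let $\phi(\lambda)$ equal this right side in Step 0. By (3), the tail bound in (5) becomes $q^2\theta^{1-q}$, so (12) acquires a factor $\theta^{1-q}$. In (c), the inequality $\phi(\kappa\tau)\ge\kappa^p\phi(\tau)$ for $\kappa\ge1$ improves $\varepsilon^{-s/n}$ to $\varepsilon^{-sp/n}$. The contradiction follows when $\varepsilon$ is a small multiple of $\theta^{(q-1)n/(sp)}$. For $\phi(\tau)=\tau^p$, this is a vectorial version of the interpolation estimate [DKP, Theorem 1.1].
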